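\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hf}{\widehat{\mathcal{F}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Killing foliations of maximal defect via rational periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

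\begin{abstract}
We give a short proof of the theorem of Caramello and T\"oben on Killing foliations with positive transverse curvature and leaf closures of maximal dimension. The foliation is closed up by making the periods of a single $1$-form on its frame bundle rational. The resulting orbifold is then identified, by means of two second variation computations, with a quotient of a round sphere. Neither the Haefliger--Salem classification nor Alexandrov geometry is needed, and transverse orientability is not assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Positive curvature limits the size of a torus of isometries. By a theorem of K.~Grove and C.~Searle \cite{grove}, a torus acting effectively and isometrically on a closed, positively curved $n$-manifold has dimension at most $\lfloor(n+1)/2\rfloor$, and the bound is reached only on spheres, lens spaces and real or complex projective spaces. J.~Harvey and C.~Searle \cite{harvey} carried this over to Alexandrov spaces, and F.~Caramello and D.~T\"oben \cite{caramello} to the transverse geometry of Killing foliations (see Section \ref{section: molino}). For such a foliation $\f$, the dimension of the torus is replaced by the \textit{defect} $d=\dim(\overline{\f})-\dim(\f)$, where $\dim(\overline{\f})$ is the largest dimension of a leaf closure. Our purpose is to give a short proof of their result.

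\begin{thmx}\label{theorem: main}
Let $\f$ be a Killing foliation of codimension $q$ and defect $d$ on a compact, connected manifold $M$, and suppose that $\sec_\f>0$. Then
$$d\leq\left\lfloor\frac{q+1}{2}\right\rfloor.$$
In case of equality there are closed Riemannian foliations $\g$ of $M$, arbitrarily $C^\infty$-close to $\f$, whose leaf space $M/\g$ is homeomorphic to one of the following:
\begin{enumerate}[(i)]
\item $\mathbb{S}^q/\Lambda$, for a finite subgroup $\Lambda$ of the centralizer of a maximal torus in $\mathrm{O}(q+1)$;
\item $|\mathbb{CP}^{q/2}[\lambda]|/\Lambda$, for $q$ even and a finite subgroup $\Lambda$ of the torus that acts linearly on the weighted projective space $\mathbb{CP}^{q/2}[\lambda]$.
\end{enumerate}
\end{thmx}

This is \cite[Theorem A]{caramello}, where $\f$ is also assumed to be transversely orientable. The proof given there combines two substantial results. One is the classification by A.~Haefliger and E.~Salem \cite{haefliger} of the holonomy pseudogroups of Killing foliations and their classifying spaces, which is used to deform $\f$ into a closed foliation. The other is the theorem of Harvey and Searle, which is applied to the leaf space. We keep the division into two steps, but prove both directly, using only Molino's structure theorems and textbook geometry and topology. The first step is the deformation theorem \cite[Theorem B]{caramello}.

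\begin{thmx}\label{theorem: deformation}
Let $(\f,\mathrm{g}^T)$ be a Killing foliation of defect $d$ on a compact, connected manifold $M$. There are smooth families of foliations $\f_t$ and of bundle isomorphisms $j_t\colon\nu\f_t\to\nu\f$, $t\in[0,1]$, starting at $(\f,\mathrm{id})$ and staying as $C^\infty$-close to it as desired, such that
\begin{enumerate}[(i)]
\item each leaf of $\f_t$ lies in a leaf closure of $\f$, and $\g=\f_1$ is closed;
\item $j_t^*$ takes $\f$-basic tensors to $\f_t$-basic tensors, so that $\mathrm{g}_t=j_t^*\mathrm{g}^T$ is a transverse metric for $\f_t$;
\item a torus $T$ of dimension $d$ acts isometrically on the orbifold $(M/\!/\g,\mathrm{g}_1)$, with an orbit of dimension $d$ and with $(M/\g)/T\cong M/\overline{\f}$.
\end{enumerate}
If $\sec_\f>0$, one can arrange that $\sec_\g>0$.
\end{thmx}

The action in (iii) has finite kernel, so it can be made effective. The proof rests on D.~Tischler's idea \cite{tischler} of perturbing closed $1$-forms until their periods are rational, which we apply to all leaf closures in the frame bundle at once. The closest precedent is the work of \'E.~Ghys \cite[Th\'eor\`eme 3.3]{ghys}, who obtained closed approximations for simply connected $M$, and we claim no priority for using Tischler's idea in this setting. Relative de Rham cohomology makes it work for every Killing foliation, and the perturbed form also carries the transverse geometry along. The second step is \cite[Corollary E]{harvey}.

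\begin{thmx}\label{theorem: orbifold}
Let $\orb$ be a compact, connected Riemannian orbifold of dimension $q$ with $\sec_\orb>0$. Suppose that a torus $T$ of dimension $d$ acts isometrically on $\orb$ with an orbit of dimension $d$. Then $d\leq\lfloor(q+1)/2\rfloor$ and, in case of equality, $|\orb|$ is homeomorphic to one of the spaces in Theorem \ref{theorem: main}.
\end{thmx}

The plan of our proof is that of Grove and Searle: find a circle with a fixed component of codimension $2$, and look at the orbit farthest from it. The description of the space as a quotient of a join is due to Harvey and Searle \cite[Theorem C]{harvey}. Their proof uses soul and slice theorems for Alexandrov spaces and an induction on the dimension. The recent classification up to orbifold diffeomorphism by J.~Nienhaus and D.~Wulle \cite{nienhaus}, which is stronger than Theorem \ref{theorem: orbifold}, also uses the Alexandrov geometry of an orbit space. Here all the required concavity comes from one explicit variation field (Lemma \ref{lemma: variation}), and no induction is needed.

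\section{Preliminaries}

All objects are smooth, and $M$ is compact, connected and without boundary.

\subsection{Molino theory for Killing foliations}\label{section: molino}

Let $\f$ be a foliation of $M$ of codimension $q$, with normal bundle $\nu\f=TM/T\f$. A covariant tensor is \textit{basic} if it is annihilated by the vector fields tangent to $\f$ and invariant under their flows. A \textit{transverse metric} $\mathrm{g}^T$ is a basic symmetric $2$-tensor that is positive definite on $\nu\f$, and $\sec_\f$ is the sectional curvature of its restrictions to local transversals. We call $\f$ \textit{closed} if its leaves are closed. A Riemannian foliation $(\f,\mathrm{g}^T)$ is \textit{Killing} if its Molino sheaf is globally constant \cite{mozgawa}. The global sections of this sheaf then form an Abelian algebra $\fa$ of transverse Killing fields, whose dimension is the defect $d$.

Let $\pi\colon\hM\to M$ be a connected component of the bundle of orthonormal frames of $\nu\f$. Its structure group $K$ is $\mathrm{O}(q)$ or $\mathrm{SO}(q)$. We use the following standard facts about a Killing foliation \cite[Chapters 3--5]{molino} (see also \cite[Section 4]{goertsches}).
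\begin{enumerate}[(M1)]
\item There is a $K$-invariant foliation $\hf$ of $\hM$ such that $\dif\pi$ maps $T\hf$ isomorphically onto $T\f$. The solder form and the transverse Levi-Civita connection define a $K$-invariant transverse metric $\widehat{\mathrm{g}}$ for $\hf$.
\item The leaf closures of $\hf$ are the fibers of a $K$-equivariant fiber bundle $b\colon\hM\to W$ over a compact manifold. They project onto the leaf closures of $\f$, and $M/\overline{\f}\cong W/K$.
\item The natural lifts $\widehat{X}$ of the fields $X\in\fa$ are commuting, $K$-invariant transverse Killing fields of $(\hf,\widehat{\mathrm{g}})$. At each point of $\hM$ they identify $\fa$ with $\ker\dif b/T\hf$.
\end{enumerate}

\subsection{Torus actions on orbifolds}\label{section: orbifolds}

Our Riemannian orbifolds are quotients $\orb=P/\!/K$, where a compact Lie group $K$ acts isometrically and locally freely on a compact, connected manifold $P$. The underlying space is $|\orb|=P/K$. An isometric action of a torus $T$ on $\orb$ means an isometric action on $P$ that commutes with $K$. Theorem \ref{theorem: deformation} produces orbifolds in this form, and in general one can take for $P$ a component of the frame bundle.

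The charts of $\orb$ are the slices for $K$, with the metric of the horizontal distribution. Tangent vectors and geodesics of $\orb$ are represented by horizontal vectors and horizontal geodesics of $P$, and distances in $\orb$ are distances between $K$-orbits. Parallel transport and the variation formulas are computed in the charts along a geodesic, exactly as on a manifold.

The elements of $\ft=\mathrm{Lie}(T)$ induce commuting Killing fields in the charts. Thus $\nabla X$ is skew-symmetric and $\nabla_XY=\nabla_YX$. Along a geodesic $\gamma$, each $X\in\ft$ is a Jacobi field and $\ip{X}{\gamma'}$ is constant. The common zero set of a subspace of $\ft$ is $T$-invariant, and in each chart it is a totally geodesic submanifold of even codimension, with tangent spaces $\bigcap\ker\nabla X$ \cite[Chapter II]{kobayashi}.

For $p\in P$ over $x\in\orb$, the Lie algebra of the isotropy group $(K\times T)_p$ projects isomorphically onto $\ft_x=\{X\in\ft\mid X(x)=0\}$. Its slice representation is the action of $\ft_x$ by $X\mapsto\nabla X$ on the normal space of the orbit $Tx$. If some $T$-orbit in $\orb$ has dimension $\dim T$, then
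\begin{equation}\label{eq: faithful}
\ft_x\ \text{acts faithfully on the normal space of $Tx$, for every $x$.}
\end{equation}
Indeed, for $X\in\ft_x$ the map $\nabla X$ vanishes on the tangent space of $Tx$, and a Killing field that vanishes at a point together with its derivative vanishes identically.

Finally, for positive integers $\lambda=(\lambda_0,\dots,\lambda_n)$ with no common factor, $\mathbb{CP}^n[\lambda]$ is the quotient of $\mathbb{S}^{2n+1}$ by the circle in $\mathrm{U}(1)^{n+1}$ with weights $\lambda$.

\section{Deforming a Killing foliation}

We keep the notation of Section \ref{section: molino} and fix an identification $\fa=\mathbb{R}^d$. Let $\omega$ be the $\fa$-valued $1$-form on $\hM$ given by $\widehat{\mathrm{g}}$-orthogonal projection onto $\ker\dif b/T\hf\cong\fa$. It is $K$-invariant and $\hf$-basic, and
$$T\hf=\ker\dif b\cap\ker\omega.$$
Each $\widehat{X}$ preserves $\omega$ and $\omega(\widehat{X})=X$ is constant, so $i_{\widehat{X}}\dif\omega=0$. Hence the closed form $\dif\omega$ is annihilated by $\ker\dif b$. As the fibers of $b$ are connected, $\dif\omega$ is the pullback of a form on $W$. In particular $\omega$ is closed on each fiber.

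\subsection{Rational periods}

\begin{lemma}\label{lemma: rational}
There are $K$-invariant $\fa$-valued $1$-forms $\omega_1$, arbitrarily $C^\infty$-close to $\omega$, such that $\dif\omega_1$ is a pullback from $W$ and the periods of $\omega_1$ on the fibers of $b$ lie in $\mathbb{Q}^d$.
\end{lemma}

\begin{proof}
Let $H^*(b)$ be the cohomology of the mapping cylinder of $b$ relative to $\hM$. By de Rham's theorem, $H^*(b;\mathbb{R})$ is computed by the relative complex of \cite[\S6]{bott}, whose $2$-cocycles are the pairs $(\Omega,\alpha)\in\Omega^2(W)\oplus\Omega^1(\hM)$ with $\dif\alpha=b^*\Omega$. Since $\alpha$ determines $\Omega$, we write $[\alpha]$ for the class of such a pair.

Choose $\alpha_1,\dots,\alpha_m$ whose classes form a basis of $H^2(b;\mathbb{R})$. Rational classes are dense, so by adding arbitrarily small linear combinations of the $\alpha_i$ we can make the class of each component of $\omega$ rational. Let $\omega_1$ be the average over $K$ of the resulting form. It is still close to the invariant form $\omega$. Its classes are still rational, because $K$ acts on $H^2(b;\mathbb{Q})$ through its finite group of components. Finally, restricting $b$ to $b^{-1}(w)\to\{w\}$ gives a map $H^2(b)\to H^1(b^{-1}(w))$. This map preserves rational classes and sends $[\alpha]$, up to sign, to the class of $\alpha|_{b^{-1}(w)}$.
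\end{proof}

\subsection{Proof of Theorem \ref{theorem: deformation}}

Put $\omega_t=(1-t)\omega+t\omega_1$. Consider the vector bundle $E=TW\oplus\fa$ over $W$ and the $K$-equivariant maps
$$\Phi_t=(\dif b,\omega_t)\colon T\hM\longrightarrow b^*E.$$
For $t=0$ this map is onto and its kernel meets $\ker\dif\pi$ trivially. We take $\omega_1$ so close to $\omega$ that the same holds for all $t$. Since $\omega_t$ is closed on the fibers of $b$, the distribution $\ker\Phi_t$ is tangent to a $K$-invariant foliation $\hf_t$. It projects to a distribution on $M$ whose sections lift to $K$-invariant fields tangent to $\hf_t$, and which is therefore tangent to a foliation $\f_t$. We have $\f_0=\f$. The leaves of $\f_t$ are the projections of those of $\hf_t$, so they lie in leaf closures of $\f$.

\medskip\noindent\textit{The leaf space of $\g=\f_1$.}
Over a small ball $U\subset W$ we can write $\dif\omega_1=b^*\dif\beta_U$. The form $\omega_1-b^*\beta_U$ is closed on $b^{-1}(U)$, and its group of periods $\Gamma\subset\fa$ is that of $\omega_1$ on any fiber over $U$. As $W$ is connected, $\Gamma$ does not depend on $U$. It is a finitely generated subgroup of $\mathbb{Q}^d$, hence discrete, and integration gives a map
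$$f_U\colon b^{-1}(U)\longrightarrow T=\fa/\Gamma.$$
On each fiber of $b$, which is compact, $f_U$ is a submersion and thus a fiber bundle over $T$. In particular $T$ is a torus. This bundle has connected fibers, because it is surjective on fundamental groups by the definition of $\Gamma$. So $(b,f_U)$ is a submersion onto $U\times T$ whose fibers are compact and are exactly the leaves of $\hf_1$.

On overlaps, $f_U-f_{U'}$ is constant along the fibers of $b$. The products $U\times T$ therefore glue to a principal $T$-bundle $P\to W$, which is the leaf space of $\hf_1$. The forms $\omega_1=\dif f_U+b^*\beta_U$ descend to a connection $\theta$ on $P$. The group $K$ acts on $P$, preserving $\theta$ and covering its action on $W$, so it commutes with $T$. It acts locally freely because $\ker\Phi_1\cap\ker\dif\pi=0$. Local transversals of $\g$, lifted to $\hM$, map diffeomorphically to local transversals of the $K$-orbits in $P$. Thus $\g$ is closed, and
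$$M/\!/\g=P/\!/K,\qquad (M/\g)/T=W/K\cong M/\overline{\f}.$$
The $T$-orbit in $P/\!/K$ that corresponds to $Kw\in W/K$ has dimension $d+\dim Kw-\dim K$. The corresponding leaf closure $b^{-1}(Kw)/K$ has this dimension plus $\dim\f$. Hence the largest leaf closures give $T$-orbits of dimension $d$.

\medskip\noindent\textit{Basic tensors.}
The flow of a field tangent to $\hf_t$ preserves $b$ and, by Cartan's formula, $\omega_t$. So the pullback by $\Phi_t$ of any covariant tensor on $E$ is $\hf_t$-basic. For $t=0$ every basic tensor arises in this way: its values on local sections of $E$ are constant along the leaves of $\hf$, hence along the fibers of $b$.

If $Z$ is a fundamental field of $K$, then $\dif(\omega_t(Z))=-i_Z\dif\omega_t$ vanishes on $\ker\dif b$. It follows that $\Phi_t(\ker\dif\pi)=b^*V_t$ for a $K$-invariant subbundle $V_t\subset E$. Fix a $K$-invariant complement $H$ of $V_0$. For $\omega_1$ close to $\omega$ it is a complement of every $V_t$. Composing $\Phi_t$ with the projection onto $H$ along $V_t$ gives a surjection $\sigma_t\colon T\hM\to b^*H$ with kernel $T\hf_t\oplus\ker\dif\pi$, that is, a $K$-equivariant isomorphism $\pi^*\nu\f_t\cong b^*H$. Define
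$$j_t=\sigma_0^{-1}\sigma_t\colon\nu\f_t\longrightarrow\nu\f.$$
If $\xi$ is $\f$-basic, then $\pi^*\xi=\sigma_0^*\xi_H$ for a $K$-invariant tensor $\xi_H$ on $H$. Then $\pi^*(j_t^*\xi)=\sigma_t^*\xi_H$ is $\hf_t$-basic, so $j_t^*\xi$ is $\f_t$-basic. This proves (ii).

The connection $\theta$ identifies $TP$ with the pullback of $E=H\oplus V_1$. The orthogonal sum of $(\mathrm{g}^T)_H$ and any $K$-invariant metric on $V_1$ is therefore a $(K\times T)$-invariant metric on $P$. It induces $\mathrm{g}_1$ on $P/\!/K$, which completes (iii).

As $\omega_1\to\omega$, we have $T\f_t\to T\f$, $j_t\to\mathrm{id}$ and $\mathrm{g}_t\to\mathrm{g}^T$ in the $C^\infty$ topology. Transverse curvature is computed on local transversals and $M$ is compact, so $\sec_\f>0$ implies $\sec_\g>0$ when $\omega_1$ is close enough to $\omega$.\qed

\section{Positively curved orbifolds with maximal symmetry rank}

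In this section $\orb=P/\!/K$ and $T$ satisfy the hypotheses of Theorem \ref{theorem: orbifold}. We abbreviate $R(u,v)=\ip{R(u,v)v}{u}$, which is positive when $u$ and $v$ are linearly independent.

\subsection{Orbits of small dimension}

For manifolds the next lemma is due to M.~Berger \cite{berger} and K.~Sugahara \cite{sugahara}. We follow Berger in minimizing the norm of a Killing field, but let the field vary together with the point.

\begin{lemma}\label{lemma: berger}
Some $T$-orbit in $\orb$ has dimension at most $1$. If $q$ is even, $T$ has a fixed point.
\end{lemma}

\begin{proof}
Let $\ft_x$ be an isotropy algebra of maximal dimension, $Z$ its common zero set and $\mathfrak{m}$ a complement of $\ft_x$ in $\ft$. By maximality, no nonzero element of $\mathfrak{m}$ vanishes anywhere on the compact set $Z$. If $\mathfrak{m}=0$ we are done. Otherwise choose a hyperplane $\mathfrak{m}'\subset\mathfrak{m}$ and $X_0\in\mathfrak{m}\setminus\mathfrak{m}'$. The function $|X(z)|^2$ is positive and proper on $Z\times(X_0+\mathfrak{m}')$, so it attains its minimum at some $(z,X)$.

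Work in a chart at $z$ and let $A=\nabla X\colon T_zZ\to T_zZ$. For $Y\in\mathfrak{m}'$ and a geodesic $c$ of $Z$ with $c'(0)=v\in T_zZ$, put $f(s)=\frac12|(X+sY)(c(s))|^2$. Using the Jacobi equation for $X$ and the identity
$$\ip{\nabla_vY}{X}=-\ip{\nabla_XY}{v}=-\ip{\nabla_YX}{v}=\ip{Av}{Y},$$
we find
$$0=f'(0)=\ip{Av+Y}{X},\qquad 0\leq f''(0)=|Av+Y|^2+2\ip{Av}{Y}-R(v,X).$$
By the first relation, $X^\perp\subset T_zZ$ contains the image of $A$ and every $Y(z)$. By the second, with $Y=0$, $A$ is injective on $X^\perp$. So $A$ restricts to a skew-symmetric automorphism of $X^\perp$. Hence $\dim T_zZ$ is odd, and so is $q$. If $\mathfrak{m}'$ contained some $Y\neq0$, we could solve $Av=-Y(z)$ and obtain $f''(0)\leq-2|Y(z)|^2<0$. Thus $\dim Tx=\dim\mathfrak{m}=1$.
\end{proof}

\begin{proposition}\label{proposition: bound}
We have $d\leq\lfloor(q+1)/2\rfloor$. If equality holds and $q\geq2$, there is a circle $C<T$ whose fixed point set has a component $N$ of codimension $2$.
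\end{proposition}

\begin{proof}
Take $x$ as in Lemma \ref{lemma: berger} and let $k=\dim\ft_x$, so that $k\geq d-1$, with $k=d$ if $q$ is even. By \eqref{eq: faithful}, $\ft_x$ is an Abelian subalgebra of $\mathfrak{so}(q-d+k)$. Hence $2k\leq q-d+k$, which gives $2d\leq q+1$.

In the equality case $(q,k)$ is $(2d,d)$ or $(2d-1,d-1)$. Either way $q-d+k=2k$, and $k\geq1$ if $q\geq2$. So $\ft_x$ is the Lie algebra of a maximal torus of $\mathrm{SO}(2k)$, and it contains an element $X$ such that $\nabla X$ has rank $2$ at $x$. The component $N$ through $x$ of the zero set of $X$ has codimension $2$. Let $C$ be the closure of $\exp(\mathbb{R}X)$ in $T$. Every $Y\in\mathrm{Lie}(C)$ vanishes on $N$, so $\nabla Y$ is a multiple of $\nabla X$ at $x$. By \eqref{eq: faithful}, $C$ is a circle.
\end{proof}

\subsection{The farthest orbit}

Fix $C$ and $N$ as above and a generator $X$ of $C$. Let $r$ be the distance to $N$, which is $T$-invariant. Geodesics have unit speed.

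\begin{lemma}\label{lemma: variation}
Let $\gamma\colon[0,\ell]\to\orb$ be a shortest geodesic from $N$ to $y\notin N$. Let $c$ be a geodesic with $c(0)=y$ such that $v=c'(0)$ satisfies $\ip{v}{X}=0$ and $\ip{v}{\gamma'(\ell)}\leq0$. Then $r(c(s))<r(y)$ for all small $s>0$.
\end{lemma}

\begin{proof}
If $\ip{v}{\gamma'(\ell)}<0$ this is the first variation formula, so assume $v\perp\gamma'(\ell)$. Along $\gamma$, the Jacobi field $X$ satisfies $X(0)=0$ and $X\perp\gamma'$, and the normal plane of $N$ at $\gamma(0)$ is spanned by $\gamma'(0)$ and $X'(0)\neq0$. For real numbers $\mu,\kappa$, let $U\perp\gamma'$ be the field along $\gamma$ defined by
$$U'=-\kappa X,\qquad U(\ell)=\mu v.$$
It depends linearly on $(\mu,\kappa)$, so we can choose $(\mu,\kappa)\neq(0,0)$ with $\ip{U(0)}{X'(0)}=0$. Then $U(0)$ is tangent to $N$. Put
$$J=U+\psi X,\qquad\text{where }\psi(t)=\kappa(t-\ell).$$
We have $J\perp\gamma'$, $J(0)=U(0)$, $J(\ell)=\mu v$ and $J'=\psi X'$. The Jacobi equation gives
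\begin{align*}
|J'|^2-R(J,\gamma')&=\psi^2\big(|X'|^2+\ip{X''}{X}\big)+2\psi\ip{X''}{U}-R(U,\gamma')\\
&=\big(\psi^2\ip{X'}{X}+2\psi\ip{X'}{U}-2\kappa\ip{X}{U}\big)'-2\kappa^2|X|^2-R(U,\gamma').
\end{align*}
The expression being differentiated vanishes at $0$, where $X=0$ and $X'\perp U$, and at $\ell$, where $\psi=0$ and $X\perp U$. Therefore
$$\int_0^\ell\big(|J'|^2-R(J,\gamma')\big)\,\dif t=-\int_0^\ell\big(2\kappa^2|X|^2+R(U,\gamma')\big)\,\dif t<0,$$
the inequality being strict because either $\kappa\neq0$ or $U$ is a nonzero parallel field. Since $N$ is totally geodesic, the curves $t\mapsto\exp(sJ(t))$ join $N$ to $c(\mu s)$. By the second variation formula they are shorter than $\gamma$ for all small $s\neq0$. So $r(c(\mu s))<r(y)$ for these $s$. This forces $\mu\neq0$ and proves the lemma.
\end{proof}

Choose a point $o$ where $r$ is maximal, and let $\Sigma=Co$ be its orbit.

\begin{lemma}\label{lemma: angle}
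Let $y\notin N\cup\Sigma$. If $\gamma\colon[0,\ell]\to\orb$ is a shortest geodesic from $N$ to $y$ and $c\colon[0,a]\to\orb$ is a shortest geodesic from $y$ to $\Sigma$, then $\ip{c'(0)}{\gamma'(\ell)}>0$.
\end{lemma}

\begin{proof}
The geodesic $c$ is orthogonal to $X$ at $c(a)$, hence everywhere. It also misses $N$. Indeed, if $c(t)\in N$, then $0<t<a$, and moving $c|_{[t,a]}$ by the flow of $X$ produces shortest paths from $y$ to $\Sigma$. These have no corner, so the flow fixes $c'(t)$. Then $c$ is tangent to $N$ and lies in $N$, which is false.

At each interior point $c(t)$, Lemma \ref{lemma: variation} thus applies to one of $\pm c'(t)$, so $r\circ c$ has no local minimum in $(0,a)$. If $\ip{c'(0)}{\gamma'(\ell)}\leq0$, the same lemma would make $r\circ c$ drop below $r(c(0))\leq r(c(a))$, and there would be such a minimum.
\end{proof}

Put $G=K\times C$ and pick $p\in P$ over $o$. The preimages of $N$ and $\Sigma$ in $P$ are closed $G$-invariant submanifolds $\widetilde{N}$ and $\widetilde{\Sigma}=Gp$. Let $L=G_p$, let $\nu$ be the normal space of $\widetilde{\Sigma}$ at $p$, and let $\chi\colon L\to C\cong\mathrm{U}(1)$ be the projection. We write $\mathbb{S}(\cdot)$ for unit spheres.

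\begin{proposition}\label{proposition: join}
The orbit $\Sigma$ is $T$-invariant, $L$ acts on $\mathbb{S}(\nu)$ with finite stabilizers, and
$$|\orb|\cong\mathbb{S}(\mathbb{C}\oplus\nu)/L,\qquad\text{where } l\cdot(z,v)=(\chi(l)^{-1}z,\,lv).$$
\end{proposition}

\begin{proof}
We use the gluing argument of Grove and Shiohama \cite{shiohama}. Call a vector $v$ at $y\in P\setminus(\widetilde{N}\cup\widetilde{\Sigma})$ \textit{ascending} if $\ip{v}{\gamma'(\ell)}>0$ for every shortest geodesic $\gamma$ from $\widetilde{N}$ to $y$. This condition is open, convex in $v$ and $G$-invariant, and by Lemma \ref{lemma: angle} the initial vectors of shortest geodesics to $\widetilde{\Sigma}$ satisfy it. A partition of unity and averaging over $G$ give a $G$-invariant ascending vector field, which we can take to be the outward radial field on a small closed tube around $\widetilde{N}$ and the inward radial field on a small closed tube around $\widetilde{\Sigma}$.

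By the first variation formula, $r$ increases along this field, at a rate bounded away from zero on compact sets. In particular $\Sigma$ is the whole set of maxima of $r$, so it is $T$-invariant. Moreover, every trajectory runs from the first tube to the second and crosses each boundary exactly once. The flow therefore identifies the region between the tubes $G$-equivariantly with $B\times[0,1]$, and both boundaries with
$$B=G\times_L\mathbb{S}(\nu).$$
Since $X$ has no zeros on the boundary of the first tube, $G$ acts on $B$ with finite stabilizers, and hence so does $L$ on $\mathbb{S}(\nu)$.

Dividing by $K$, we see that $|\orb|$ is the double mapping cylinder of $\Sigma\leftarrow B/K\to N$. The circle $C$ fixes $N$ and rotates its normal planes, so the second map is the quotient map $B/K\to B/G$. The diagram is therefore
$$C/L\longleftarrow\big(C\times\mathbb{S}(\nu)\big)/L\longrightarrow\mathbb{S}(\nu)/L,$$
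with the maps induced by the two projections and with $L$ acting on $C$ through $\chi^{-1}$. Its double mapping cylinder is the quotient by $L$ of the join $C*\mathbb{S}(\nu)=\mathbb{S}(\mathbb{C}\oplus\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: orbifold}}

The inequality is in Proposition \ref{proposition: bound}, so assume $d=\lfloor(q+1)/2\rfloor$. If $q\leq1$ then $d=q$ and $\orb$ is a single orbit. Then $|\orb|$ is a point or a circle, and both are of type (i). Let $q\geq2$. By Proposition \ref{proposition: join}, it remains to identify the image of $L$ in $\mathrm{O}(\mathbb{C}\oplus\nu)$.

Put $\delta=\dim\Sigma\in\{0,1\}$, so that $\dim L=1-\delta$ and $\dim\nu=q-\delta$. As $\Sigma=To$, it follows from \eqref{eq: faithful} that the identity component of $(K\times T)_p$ acts on $\nu$ through a torus $S<\mathrm{O}(\nu)$ of dimension $d-\delta$. The group $L$ commutes with $S$. Indeed, conjugation by $L$ preserves the Lie algebra of $(K\times T)_p$ and does not change the projection to $\ft$, which is injective on this algebra.

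If $\delta=1$, then $L$ is finite and $\dim\mathbb{S}(\mathbb{C}\oplus\nu)=q$. The image $\Lambda$ of $L$ commutes with $\mathrm{U}(1)\times S$, which has dimension $d$ and is thus a maximal torus of $\mathrm{O}(q+1)$. This is case (i).

If $\delta=0$, then $S<\mathrm{O}(q)$ has dimension $d$, so $q=2d$ and $S$ is a maximal torus of $\mathrm{O}(2d)$. Such a torus is its own centralizer. Hence, for a suitable identification $\mathbb{C}\oplus\nu=\mathbb{C}^{d+1}$, the image of $L$ is a closed subgroup of $\mathrm{U}(1)^{d+1}$. It has dimension $1$, because $\dim L=1$ and $\chi$ is onto, so it is the product of a circle and a finite group $\Lambda$. The weight of this circle on $\mathbb{C}$ is nonzero since $\chi$ is onto, and its weights on $\nu$ are nonzero since the stabilizers in $\mathbb{S}(\nu)$ are finite. After conjugating some coordinates, the weights are positive integers $\lambda=(\lambda_0,\dots,\lambda_d)$ with no common factor. Thus $|\orb|\cong|\mathbb{CP}^{d}[\lambda]|/\Lambda$, which is case (ii).\qed

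\subsection{Proof of Theorem \ref{theorem: main}}

Theorem \ref{theorem: deformation} provides closed Riemannian foliations $\g$, arbitrarily close to $\f$, with $\sec_\g>0$. The $q$-dimensional orbifold $M/\!/\g=P/\!/K$ and the $d$-dimensional torus $T$ satisfy the hypotheses of Theorem \ref{theorem: orbifold}. That theorem gives the bound on $d$ and, in case of equality, the homeomorphism type of $M/\g$.\qed

\begin{thebibliography}{99}

\bibitem{berger} M.~Berger, \textit{Trois remarques sur les vari\'et\'es riemanniennes \`a courbure positive}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{263} (1966), A76--A78.

\bibitem{bott} R.~Bott and L.~W.~Tu, \textit{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{caramello} F.~C.~Caramello Jr. and D.~T\"oben, \textit{Positively curved Killing foliations via deformations}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8131--8158; arXiv:1802.08922.

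\bibitem{ghys} \'E.~Ghys, \textit{Feuilletages riemanniens sur les vari\'et\'es simplement connexes}, Ann. Inst. Fourier \textbf{34} (1984), no.~4, 203--223.

\bibitem{goertsches} O.~Goertsches and D.~T\"oben, \textit{Equivariant basic cohomology of Riemannian foliations}, J. Reine Angew. Math. \textbf{745} (2018), 1--40; arXiv:1004.1043.

\bibitem{grove} K.~Grove and C.~Searle, \textit{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra \textbf{91} (1994), 137--142.

\bibitem{shiohama} K.~Grove and K.~Shiohama, \textit{A generalized sphere theorem}, Ann. of Math. \textbf{106} (1977), 201--211.

\bibitem{haefliger} A.~Haefliger and E.~Salem, \textit{Riemannian foliations on simply connected manifolds and actions of tori on orbifolds}, Illinois J. Math. \textbf{34} (1990), 706--730.

\bibitem{harvey} J.~Harvey and C.~Searle, \textit{Orientation and symmetries of Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. \textbf{27} (2017), 1636--1666; arXiv:1209.1366.

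\bibitem{kobayashi} S.~Kobayashi, \textit{Transformation groups in differential geometry}, Springer, 1972.

\bibitem{molino} P.~Molino, \textit{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{mozgawa} W.~Mozgawa, \textit{Feuilletages de Killing}, Collect. Math. \textbf{36} (1985), 285--290.

\bibitem{nienhaus} J.~Nienhaus and D.~Wulle, \textit{Fixed point homogeneous orbifolds with positive sectional curvature}, arXiv:2608.23364 (2026).

\bibitem{sugahara} K.~Sugahara, \textit{The isometry group and the diameter of a Riemannian manifold with positive curvature}, Math. Japon. \textbf{27} (1982), 631--634.

\bibitem{tischler} D.~Tischler, \textit{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

\end{thebibliography}

\end{document}
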